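# Palm measures and rigidity of Gaussian zeros: a classification by semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh proved that, for a point process known to be rigid and tolerant, almost every pair of reduced Palm measures is equivalent or singular according as the rigid statistics agree or differ. We classify *every* pair of Palm measures for the zeros of *every* Gaussian entire Taylor series with positive variances, without assuming rigidity, tolerance or regularity. The invariants are the number of points and the power sums indexed by the gaps of an explicit additive semigroup, and every semigroup occurs. We also find the exact conditional law of the zeros in a bounded open set given those outside. For general point processes, we remove the smoothness hypotheses from Ghosh's theorem and prove a converse.

## 1. Introduction

We write $\sim$ for equivalence and $\perp$ for mutual singularity of measures, or of the laws of random elements. A statistic of the points in a bounded open set $D$ is *rigid* if it is almost surely a function of the points outside $D$.

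### 1.1 Previous results

Osada and Shirai [11] showed that reduced Palm measures of the Ginibre process are equivalent when their orders agree and singular otherwise. Bufetov [2] and Bufetov–Qiu [3] treated large classes of determinantal processes.

Beyond the determinantal setting, the general result is Ghosh's theorem [6, Theorem 2.1]. Consider a process on a manifold whose correlation measures are equivalent to volume. Suppose that the number of points and finitely many smooth linear statistics, satisfying a rank condition, are rigid, and that the process is tolerant subject to them. Then almost every pair of Palm measures with different statistics is singular. On almost every level set of large enough order, almost every pair is equivalent.

The hypotheses are hard to verify. Consider the series

$$F(z)=\sum_{n\ge0}a_n\xi_nz^n,\qquad a_n>0,\quad a_n^{1/n}\to0,\tag{1}$$

where the $\xi_n$ are independent standard complex Gaussians. The best results I know for its zeros are the following.

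* For $a_n=(n!)^{-1/2}$, Ghosh and Peres [8] proved rigidity of the number and the sum of the zeros, and tolerance subject to these.
* For $a_n=(n!)^{-\alpha/2}$, Ghosh and Krishnapur [7] proved rigidity of the power sums of order at most $1/\alpha$. Gangopadhyay, Ghosh and Tan [5] proved the matching tolerance, with two-sided bounds on the conditional density. With [6], this classifies almost every pair of Palm measures for this one-parameter family.
* Kiro and Nishry [10] assumed that $K(r)=\sum a_n^2r^n$ is Hayman admissible. They proved rigidity of the power sums of order less than $B=\liminf_{r\to\infty}\log\big((r\partial_r)^2\log K(r)\big)/\log r$.

### 1.2 New results

Let $\mathbb N=\{1,2,\dots\}$. For the series (1), put

$$b_{n,j}=\frac{a_{n+j}}{a_n},\qquad s_j=\sum_{n\ge0}b_{n,j}^2,\qquad S=\{j\in\mathbb N:s_j<\infty\}.$$

The set $S$, which may be empty, is closed under addition (Lemma 6). Let $\Gamma=\mathbb N\setminus S$ be its set of *gaps*, and let $g=|\Gamma|\le\infty$.

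Write $Z(f)$ for the zero multiset of $f$. We identify an $N$-point multiset with the monic polynomial $p$ having those roots. These polynomials form an affine space $\mathcal P_N\cong\mathbb C^N$, with Lebesgue measure $dp$ in the coefficients. Put $m_j(p)=\sum_{\zeta\in Z(p)}\zeta^j$, and define

$$p\approx q\iff \deg p=\deg q\ \text{ and }\ m_j(p)=m_j(q)\text{ for all }j\in\Gamma.$$

The reduced Palm measures of $Z(F)$ have a unique weakly continuous version $p\mapsto P_p$, constructed in Section 4. It therefore makes sense to ask about every pair.

**Theorem 1 (all Palm measures).** *For every series (1) and all monic polynomials $p,q$, we have $P_p\sim P_q$ if $p\approx q$, and $P_p\perp P_q$ otherwise.*

The class $L(p)=\{q:q\approx p\}$ turns out to be a complex affine subspace of $\mathcal P_N$. Let $\ell_p$ be Lebesgue measure on it, or the unit mass if it is a point. For entire functions with Taylor coefficients $f_n$ and $h_n$, define

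$$\mathcal E(f,h)=\lim_{M\to\infty}\sum_{n\le M}\frac{|f_n|^2-|h_n|^2}{a_n^2}$$

whenever the limit exists and is finite. Put also $R(q,G)=\prod_{\eta\in Z(q)}|G(\eta)|^2$.

**Theorem 2 (exact conditional law).** *Let $D\subset\mathbb C$ be nonempty, bounded and open. Write $F=pG$, where $p$ is monic with $Z(p)=Z(F)\cap D$, and let $N=\deg p$.*

1. *The zeros outside $D$ almost surely determine $L(p)$, and determine $G$ up to a constant of modulus one. Almost surely $\dim L(p)=\max(N-g,0)$.*
2. *Almost surely $\mathcal E(qG,pG)$ exists for all $q\in L(p)$ and is a real polynomial of degree at most two on $L(p)$. The conditional law of the inside polynomial, given the outside zeros, is*
$$\pi_{p,G}(dq)=\frac1{I(p,G)}\,\mathbf 1_{Z(q)\subset D}\;R(q,G)\,e^{-\mathcal E(qG,pG)}\,\ell_p(dq),\tag{2}$$
*where $I(p,G)\in(0,\infty)$ is the normalizing constant.*
3. *If $g=\infty$, the outside zeros determine all the zeros. If $g<\infty$ and $j\ge1$, then $m_j(p)$ is rigid if and only if $s_j=\infty$.*

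For $a_n=(n!)^{-\alpha/2}$ we have $b_{n,j}^2\asymp n^{-\alpha j}$, so $\Gamma=\{1,\dots,\lfloor1/\alpha\rfloor\}$. Even for $\alpha=1$, Theorem 1 removes the exceptional sets of [6], and (2) replaces the bounds of [5, 8] by an identity. Other coefficients give new phenomena.

**Corollary 3.**

1. *Every subset of $\mathbb N$ closed under addition is the set $S$ of some series (1).*
2. *Let $a_n=1/\sqrt{n!}$ for even $n$ and $a_n=n/\sqrt{n!}$ for odd $n$. Then $\Gamma=\{1,3\}$. Thus the third power sum is rigid and the second is not.*
3. *Let $\varrho=\limsup n\log n/\log(1/a_n)$ be the order of $F$. All power sums of order less than $\varrho/2$ are rigid. In particular, if $\varrho=\infty$, the outside zeros determine all the zeros.*

Since $B\le\varrho/2$, part 3 removes admissibility from the theorem of [10] for positive coefficients.

The passage from "almost every" to "every" has content. If $S=2\mathbb N$, the outside zeros determine all the zeros. Yet the Palm measures at $\{x,-x\}$ and $\{y,-y\}$ are equivalent for all $x,y$.

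The singularity in Theorem 1 comes from a general dichotomy, a measure-class analogue of Sodin's Calabi rigidity theorem [12]. A *Gaussian entire function* means any nonzero, centred, circularly symmetric Gaussian element of the space $\mathcal O$ of entire functions.

**Theorem 4.** *Let $X,Y$ be Gaussian entire functions. If $Y\sim e^hX$ for some deterministic entire $h$, then $Z(X)\sim Z(Y)$. Otherwise $Z(X)\perp Z(Y)$.*

Finally, we sharpen Ghosh's theorem in its abstract setting. Let $\Pi$ be a simple point process on a locally compact, second countable Hausdorff space $\Xi$. Here "bounded" means relatively compact. Assume that the correlation measure $\rho$ on finite sets is $\sigma$-finite. It and the reduced Palm measures are defined by

$$\mathbb E\sum_{\zeta\subset\Pi\text{ finite}}\Psi(\zeta,\Pi\setminus\zeta)=\iint\Psi(\zeta,\omega)\,P_\zeta(d\omega)\,\rho(d\zeta).\tag{3}$$

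Let $\Phi:\Xi\to\mathbb C^{\mathbb N}$ be any Borel map, and put $\Phi(\zeta)=\sum_{x\in\zeta}\Phi(x)$. Call $\Phi$ rigid if $\Phi(\Pi\cap D)$ is rigid for every bounded open $D$. Following [7], call $\Pi$ *strongly tolerant* if, for every such $D$, the conditional laws of $\Pi\cap D$ given $\Pi\setminus D$ and given $\Phi(\Pi\cap D)$ are almost surely equivalent.

**Theorem 5.**

1. *$\Phi$ is rigid if and only if there is a Borel function $\theta$ of configurations such that $P_\zeta(\theta=\Phi(\zeta))=1$ for $\rho$-almost every $\zeta$. In that case, on one $\rho$-conull set, $\Phi(\zeta)\ne\Phi(\eta)$ implies $P_\zeta\perp P_\eta$.*
2. *Suppose that $\Phi$ is rigid and that $\rho$-almost every $P_\zeta$ has no fixed atoms, meaning $P_\zeta(x\in\omega)=0$ for all $x$. Then $\Pi$ is strongly tolerant if and only if, on one $\rho$-conull set, $\Phi(\zeta)=\Phi(\eta)$ implies $P_\zeta\sim P_\eta$.*

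The hypotheses of [6] imply those used here. The assumption there on correlation measures makes the intensity of almost every $P_\zeta$ absolutely continuous. The tolerance assumed there says that the measure class of the conditional law depends only on $\Phi(\Pi\cap D)$, which gives strong tolerance by averaging.

**Ideas from earlier work.** Comparing Palm measures through multiplication by rational functions is Bufetov's idea in the determinantal setting [2]. Passing between Palm and conditional measures through (3) is classical; see [9], and [4] for rigid processes. The uniform control of $\log|X(z)|$ in Section 3 is the basic tool of [12]. The shrinking neighbourhoods in Section 7 come from [6].

Apart from standard measure theory and probability, we use one external result.

**Feldman–Hájek theorem** [1, §§2.7, 6.4]. Two centred Gaussian measures on a separable Fréchet space are equivalent or singular. If they are equivalent, their Cameron–Martin spaces coincide, with equivalent norms, and the two inner products differ by a Hilbert–Schmidt operator. In particular, the variances of continuous linear functionals under the two measures are uniformly comparable.

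## 2. Toeplitz operators

Let $\phi=\sum_{j\ge0}c_jz^{-j}$ be holomorphic near $\infty$. For $f\in\mathcal O$, let $T_\phi f$ be the part of the Laurent series of $\phi f$ with nonnegative exponents:

$$(T_\phi f)_n=\sum_{j\ge0}c_jf_{n+j}.$$

These operators are continuous on $\mathcal O$, and $T_\phi T_\psi=T_{\phi\psi}$. For $p\in\mathcal P_N$, the entire function $f-pT_{1/p}f$ is $O(|z|^{N-1})$, so it is a polynomial of degree less than $N$. Thus $T_{1/p}f$ is the quotient in the division of $f$ by $p$.

Let $\mathcal A$ be the space of germs at $\infty$ of the form $\sum_{j\in S}c_jz^{-j}$.

**Lemma 6.**

1. *$S$ is closed under addition, and $s_j^{1/j}\to0$ as $j\to\infty$ in $S$.*
2. *$1+\mathcal A$ is a multiplicative group. For $p,q\in\mathcal P_N$, we have $p\approx q$ if and only if $q/p\in1+\mathcal A$. Hence $L(p)=p+V(p)$, where $V(p)=\{v:\deg v<N,\ v/p\in\mathcal A\}$ is a vector space of polynomials.*

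*Proof.* Since $b_{n,i+j}=b_{n,i}b_{n+i,j}$, we have

$$s_{i+j}\le s_i\sup_nb_{n,j}^2\le s_is_j.$$

So $S$ is closed under addition. Let $d\in S$ and $\varepsilon>0$. Only finitely many $b_{n,d}$ exceed $\varepsilon^d$, so

$$b_{n,kd}=\prod_{i<k}b_{n+id,d}\le C_\varepsilon\varepsilon^{kd}$$

uniformly in $n,k$. Each $j\in S$ equals $j_0+kd$, where $j_0$ is the least element of $S$ in its residue class modulo $d$. There are finitely many such $j_0$, so $s_j\le C'_\varepsilon\varepsilon^{2j}$. This proves part 1.

Because $S$ is closed under addition, $\mathcal A$ is closed under products and under substitution into convergent power series without constant term. So $1+\mathcal A=\exp\mathcal A$ is a group. The rest follows from

$$\log\frac qp=\sum_{j\ge1}\frac{m_j(p)-m_j(q)}{j}\,z^{-j}.\tag{4}$$

∎

The next lemma is a triangular case of the Cameron–Martin–Ramer change of variables. We give a direct proof.

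**Lemma 7.** *If $\phi\in1+\mathcal A$, then $\mathcal E(T_\phi F,F)$ exists almost surely, and for every Borel $\Psi\ge0$,*

$$\mathbb E\big[\Psi(T_\phi F)\,e^{-\mathcal E(T_\phi F,F)}\big]=\mathbb E\,\Psi(F).\tag{5}$$

*Proof.* We have $(T_\phi F)_n/a_n=\xi_n+y_n$, where $y_n=\sum_{j\in S}c_jb_{n,j}\xi_{n+j}$. The $c_j$ grow at most exponentially, so Lemma 6 gives

$$\sum_n\mathbb E|y_n|^2=\sum_{j\in S}|c_j|^2s_j<\infty.$$

The partial sums defining $\mathcal E(T_\phi F,F)$ are $\mathcal E_M=\sum_{n\le M}(2\operatorname{Re}\bar\xi_ny_n+|y_n|^2)$. The variable $y_n$ depends only on $\xi_{n+1},\xi_{n+2},\dots$. Hence $\sum\bar\xi_ny_n$ is an orthogonal series converging in $L^2$, and its tails form a backward martingale. The tails therefore tend to zero almost surely, and $\mathcal E_M$ converges almost surely.

Fix $(\xi_n)_{n>M}$. The map $(\xi_n)_{n\le M}\mapsto(\xi_n+y_n)_{n\le M}$ is affine and triangular with unit diagonal, so it preserves Lebesgue measure. Thus (5) holds with $\mathcal E_M$ in place of $\mathcal E$ when $\Psi$ depends only on coefficients of index at most $M$. Fatou's lemma gives "$\le$" in (5) for functions of finitely many coefficients. The monotone class theorem extends this to all $\Psi\ge0$.

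Apply this inequality to $f\mapsto\Psi(T_{1/\phi}f)e^{-\mathcal E(T_{1/\phi}f,f)}$, taken to be zero where the limit does not exist. The two energies on the left cancel, and we obtain "$\ge$" in (5) for $1/\phi$. Since $1+\mathcal A$ is a group, this proves (5). ∎

**Lemma 8.** *If $c_0\ne0$ and $T_\phi F\sim F$, then $c_j=0$ for all $j\in\Gamma$.*

*Proof.* The Cameron–Martin space $H$ of $F$ has orthonormal basis $(a_nz^n)$. That of $T_\phi F$ is $T_\phi H$, with norm $\|T_{1/\phi}\,\cdot\|_H$. By Feldman–Hájek, $U=T_\phi|_H$ is bounded and invertible on $H$, and $UU^*-\mathrm{Id}$ is Hilbert–Schmidt. Hence so is $U^*-U^{-1}$.

Both $U$ and $U^{-1}=T_{1/\phi}|_H$ are upper triangular, and the $(n,n+j)$ entry of $U$ is $c_jb_{n,j}$. The entries of $U^*-U^{-1}$ below the diagonal are therefore the numbers $\bar c_jb_{n,j}$, $j\ge1$. They are square summable, so $c_j\neq0$ forces $s_j<\infty$. ∎

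## 3. Proof of Theorem 4

For a Gaussian entire function $X$, put $\sigma_X(z)=(\mathbb E|X(z)|^2)^{1/2}$. This is positive outside a discrete set. Where it is positive,

$$\mathbb E\,\big|\log|X(z)|-\log\sigma_X(z)\big|=\kappa:=\mathbb E\,\big|\log|\xi_0|\big|<\infty.\tag{6}$$

**Lemma 9.** *Let $u$ be a random harmonic function on $\mathbb C$, and let $p,q$ be random monic polynomials. Suppose that $\mathbb E\,\big|u(z)+\log|q(z)/p(z)|\big|$ is bounded for $z$ outside a discrete set. Then almost surely $\deg p=\deg q$ and $u$ is constant.*

*Proof.* Put $d=\deg q-\deg p$, so that $\log|q/p|=d\log|z|+o(1)$. By Fubini and Fatou, almost surely there are radii $r_k\to\infty$ along which $\int_0^{2\pi}|u(r_ke^{it})+d\log r_k|\,dt$ is bounded. The mean value property gives $d=0$. For $n\neq0$, the $n$th Fourier coefficient of $u(re^{it})$ is a constant times $r^{|n|}$, so that constant is zero. ∎

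The first assertion of Theorem 4 is immediate. For the second, suppose that the laws of $Z(X)$ and $Z(Y)$ are not singular. We construct $h$.

Couple the two zero sets so that they agree on an event $A$ of positive probability. Extend this to a coupling of $X$ and $Y$ using regular conditional laws. On $A$, the function $u=\log|Y/X|$ is harmonic on $\mathbb C$. By (6), outside a discrete set,

$$\mathbb E\Big[\,\big|u(z)-\log(\sigma_Y(z)/\sigma_X(z))\big|\ \Big|\ A\Big]\le2\kappa/\mathbb P(A).$$

By Lemma 9, two independent samples of $u$ under $\mathbb P(\cdot\mid A)$ differ by a constant. By Fubini, there is a deterministic entire $h$ such that $u-\operatorname{Re}h$ is almost surely constant on $A$. Replacing $X$ by $e^hX$, we may assume that

$$Y=\lambda X\quad\text{on }A,$$

for a random $\lambda\in\mathbb C\setminus\{0\}$. It remains to find a deterministic $t>0$ with $Y\sim tX$.

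A centred Gaussian variable that vanishes with positive probability vanishes almost surely. So the same continuous linear functionals annihilate $X$ and $Y$, and their laws have the same closed subspace as support. If this subspace is finite dimensional, then $X\sim Y$.

Otherwise, choose continuous linear functionals $\Lambda_1,\Lambda_2,\dots$ such that the $\Lambda_k(X)$ are orthonormal and the $\Lambda_k(Y)$ are orthogonal. This can be done inductively, since each step imposes finitely many linear conditions. Each of the two sequences consists of independent complex Gaussians. Pass to a subsequence along which $\mathbb E|\Lambda_k(Y)|^2\to t^2\in[0,\infty]$. By the strong law of large numbers, almost surely

$$\frac1M\sum_{k\le M}|\Lambda_k(X)|^2\to1,\qquad \frac1M\sum_{k\le M}|\Lambda_k(Y)|^2\to t^2.$$

Hence $|\lambda|=t\in(0,\infty)$ almost surely on $A$.

Let $\vartheta$ be uniform on the unit circle and independent of everything else. Then

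$$\mathbb P(A,\ \vartheta Y\in\cdot)=\mathbb P(A,\ \vartheta tX\in\cdot).$$

By circular symmetry, this nonzero measure is dominated by the law of $Y$ and by the law of $tX$. These laws are therefore not singular, and Feldman–Hájek gives $Y\sim tX$. ∎

## 4. Palm measures and the proof of Theorem 1

The zeros of $F$ are almost surely simple, because $-a_0\xi_0$ avoids the countably many critical values of $F-a_0\xi_0$.

For $p\in\mathcal P_N$, let $G_p=T_{1/p}F$, and let $\mu_p$ be its law. Define

$$\gamma_N(f)=\prod_{n<N}\frac{e^{-|f_n|^2/a_n^2}}{\pi a_n^2},\qquad \nu_p(dG)=\gamma_N(pG)\,\mu_p(dG).$$

We use the following form of the Kac–Rice formula.

**Lemma 10.** *For every Borel $\Psi\ge0$,*

$$\mathbb E\sum_{p\in\mathcal P_N,\ p\mid F}\Psi(p,F/p)=\int_{\mathcal P_N}\int\Psi(p,G)\,R(p,G)\,\nu_p(dG)\,dp.\tag{7}$$

*Proof.* Write $F=u+f$, where $u$ consists of the terms of degree less than $N$. Condition on $f$. Then $u$ has density $\gamma_N$, and $G_p=T_{1/p}f$ is fixed.

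The map $\Theta(p)=pG_p-f$ is holomorphic from $\mathcal P_N$ to the polynomials of degree less than $N$. We have $p\mid F$ exactly when $\Theta(p)=u$, and then $F/p=G_p$.

The derivative of $\Theta$ in the direction $v$ is $vG_p+p\,\partial_vG_p$. Its value at a root $\zeta$ of $p$ is $v(\zeta)G_p(\zeta)$. When the roots are simple, the derivative is thus diagonal in the coordinates given by evaluation at the roots. The real Jacobian is then $R(p,G_p)$, and by continuity this holds for all $p$.

Since $\gamma_N(\Theta(p))=\gamma_N(pG_p)$, the area formula gives (7) after averaging over $f$. ∎

Define $P_p$ as the law of $Z(G)$ under the normalization of $R(p,G)\nu_p(dG)$. By (7), this is a version of the reduced Palm measure.

For each $\zeta$, the variable $G_p(\zeta)$ equals $a_N\xi_N$ plus an independent Gaussian. So the weight $R(p,G_p)\gamma_N(pG_p)$ is almost surely positive. Locally uniformly in $p$, it is bounded by an integrable variable of the form $C\max_{|z|\le r}|F(z)|^{2N}$. Hurwitz's theorem and dominated convergence show that $p\mapsto P_p$ is weakly continuous. Positivity of the weight gives

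$$P_p\sim\operatorname{Law}(Z(G_p))\quad\text{for every }p.\tag{8}$$

It also shows that the correlation measures of $Z(F)$ are equivalent to Lebesgue measure. Hence the continuous version is unique, and almost surely the zeros of $F$ are nonzero and have distinct moduli.

*Proof of Theorem 1.* Let $N=\deg p$ and

$$\widetilde F=T_{z^{-N}}F=\sum_na_{n+N}\xi_{n+N}z^n.$$

This is a series of the form (1) with the same set $S$, and $G_p=T_{z^N/p}\widetilde F$.

Suppose that $q\approx p$. Apply Lemma 7 to $\widetilde F$, with $\phi=q/p$ and test function $\Psi\circ T_{z^N/q}$. Since $\widetilde F=T_{z^{-N}}(pG_p)$ and $T_{q/p}\widetilde F=T_{z^{-N}}(qG_p)$, we get

$$\frac{d\mu_q}{d\mu_p}(G)=\exp\Big(-\sum_{n\ge N}\frac{|(qG)_n|^2-|(pG)_n|^2}{a_n^2}\Big)>0.$$

By (8), $P_p\sim P_q$. Including the factors $\gamma_N$, we record for later use that

$$\nu_q(dG)=e^{-\mathcal E(qG,pG)}\,\nu_p(dG)\qquad\text{whenever }q\approx p.\tag{9}$$

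Conversely, suppose that $P_p$ and $P_q$ are not singular. By (8) and Theorem 4, $G_q\sim e^hG_p$ for some entire $h$. Comparability of variances gives $\sigma_{G_q}\asymp|e^h|\sigma_{G_p}$ on $\mathbb C$.

The difference $F-pG_p$ is a Gaussian polynomial of degree less than $N$, while $\sigma_F(z)\ge a_N|z|^N$. Therefore $|p|\sigma_{G_p}/\sigma_F\to1$ at infinity, and the same holds for $q$. It follows that

$$|e^{h(z)}|\asymp|z|^{\deg p-\deg q}\qquad(z\to\infty).$$

So $h$ is constant and $\deg q=N$. Applying $T_{q/z^N}$ to $G_q\sim e^hG_p$ gives $\widetilde F\sim T_{e^hq/p}\widetilde F$. Lemmas 8 and 6 now yield $p\approx q$. ∎

## 5. Rigidity

Theorem 1 compares deterministic $p$ and $q$. For rigidity we must allow them to depend on $F$, which requires a separate argument.

**Proposition 11.** *Let $F,F'$ be two copies of (1), coupled so that their zeros outside $D$ agree. Write $F=pG$ and $F'=qG'$ as in Theorem 2. Then almost surely $p\approx q$ and $G'=\lambda G$ with $|\lambda|=1$.*

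*Proof.* The function $\log|G'/G|$ is harmonic, and $\mathbb E\big|\log|F'(z)/F(z)|\big|\le2\kappa$. By Lemma 9, $\deg p=\deg q$ and $G'=\lambda G$ for a random $\lambda\ne0$.

A dilation of the plane does not change $S$, so assume that $D\subset\{|z|<1/2\}$. Write $\lambda q/p=\sum_{j\ge0}c_jz^{-j}$, so that $c_0=\lambda$. Comparing coefficients in $F'=(\lambda q/p)F$ gives

$$\xi'_n=\sum_{j\ge0}c_jb_{n,j}\xi_{n+j}.\tag{10}$$

By partial fractions, $c_j=\sum_{\zeta\in Z(p)}r_\zeta\zeta^{j-1}$ for $j\ge1$, with suitable residues $r_\zeta$. The roots are nonzero and have distinct moduli. Hence $J=\{j\ge1:c_j\ne0\}$ is empty or cofinite, and takes only countably many values.

The conclusion is symmetric in $F$ and $F'$, so it suffices to work on $\{|c_0|\ge1\}$. By countable decomposition, it suffices to work on an event $A$ of positive probability on which

$$J\text{ is a fixed set},\qquad |c_0|\ge1,\qquad |c_j|\le C_0\,2^{-j}\ \text{ for all }j,$$

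with $C_0$ deterministic. Put $J_0=J\cup\{0\}$. We must show that $|c_0|=1$ on $A$ and that $J\subset S$.

We use the following elementary fact, and its analogue for $\xi'$:

$$\text{for fixed }i,j,\text{ the variables }\ \xi_{n+i}\bar\xi_{n+j}-\delta_{ij}\ \ (n\ge0)\ \text{ are orthonormal in }L^2.\tag{11}$$

The bound on $c_j$ will let us pass to limits in $L^1(A)$, whatever the dependence between $c$ and $\xi$.

**Step 1.** *There are no $j_*\in J$ and $C<\infty$ such that, for infinitely many $n$, we have $a_{n+j}\le Ca_{n+j_*}$ for all $j\in J_0$.*

Suppose otherwise. By a diagonal argument, choose such indices $n_1<n_2<\cdots$ with

$$w_{k,j}:=a_{n_k+j}/a_{n_k+j_*}\to w_j\in[0,C]\qquad(j\in J_0).$$

On $A$, equation (10) gives

$$\frac1M\sum_{k\le M}w_{k,0}^2|\xi'_{n_k}|^2=\sum_{i,j\in J_0}c_i\bar c_j\ \frac1M\sum_{k\le M}w_{k,i}w_{k,j}\,\xi_{n_k+i}\bar\xi_{n_k+j}.$$

By (11), the left side tends to $w_0^2$ in $L^2$, and each inner average on the right tends to $\delta_{ij}w_j^2$ in $L^2$. The inner averages have $L^1$ norm at most $C^2$. Dominated convergence of the series in $L^1(A)$ gives, almost surely on $A$,

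$$w_0^2=\sum_{j\in J_0}|c_j|^2w_j^2\ge w_0^2+|c_{j_*}|^2.$$

This contradicts $c_{j_*}\ne0$.

**Step 2.** *We have $\beta_n:=\sup_{j\in J}b_{n,j}\to0$, where $\sup\emptyset=0$, and $|c_0|=1$ on $A$.*

Suppose that $\beta_n\ge\delta>0$ on an infinite set of $n$. Then $J$ contains all integers $j\ge d$, for some $d\ge1$. Since $a_n\to0$, the supremum defining $\beta_n$ is attained at some $j(n)\in J$.

If $j(n)$ takes one value $j_*$ infinitely often on this set, Step 1 is contradicted with $C=\max(1,1/\delta)$. Otherwise $j(n)\ge2d$ infinitely often. For such $n$, put $n'=n+j(n)-d\ge n+d$. Then

$$a_{n'+j}\le a_{n+j(n)}=a_{n'+d}\qquad\text{for all }j\ge0.$$

This contradicts Step 1 with $j_*=d$. So $\beta_n\to0$.

By (10), $\|\mathbf 1_A(\xi'_n-c_0\xi_n)\|_{L^2}\le C_0\beta_n\to0$. The Cesàro means of $|\xi_n|^2$ and of $|\xi_n'|^2$ both tend to $1$. Hence $|c_0|=1$ almost surely on $A$.

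**Step 3.** *We have $J\subset S$.*

Suppose that $k\in J\cap\Gamma$, so that $\tau_M=\sum_{n\le M}b_{n,k}^2\to\infty$. On $A$, equation (10) gives

$$\frac1{\tau_M}\sum_{n\le M}b_{n,k}\,\xi'_n\overline{\xi'_{n+k}}=\sum_{i,j\in J_0}c_i\bar c_j\,Y^M_{ij},\tag{12}$$

where

$$Y^M_{ij}=\frac1{\tau_M}\sum_{n\le M}b_{n,k}\,b_{n,i}\,b_{n+k,j}\ \xi_{n+i}\bar\xi_{n+k+j}.$$

By (11), the left side of (12) has $L^2$ norm $\tau_M^{-1/2}\to0$. Put $\beta=\max(1,\sup_n\beta_n)<\infty$. Again by (11),

$$\|Y^M_{ij}-\mathbb EY^M_{ij}\|_{L^2}\le\beta^2\tau_M^{-1/2}\qquad(i,j\in J_0).$$

The expectation vanishes unless $i=k+j$. In that case

$$\mathbb EY^M_{ij}=\frac1{\tau_M}\sum_{n\le M}b_{n,k}^2\,b_{n+k,j}^2\le\beta^2.$$

This equals $1$ when $j=0$, and tends to $0$ when $j\in J$, by Step 2. So the right side of (12) tends to $c_k\bar c_0$ in $L^1(A)$. This limit is nonzero, a contradiction.

Thus $q/p\in1+\mathcal A$, and Lemma 6 gives $p\approx q$. ∎

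## 6. Proofs of Theorem 2 and Corollary 3

**Lemma 12.** *For almost every $p\in\mathcal P_N$, we have $\dim L(p)=\max(N-g,0)$. If $N>g$ and $j\in S$, then $m_j$ is nonconstant on $L(p)$ for almost every $p$. The measure $dp\,\ell_p(dq)$ is symmetric in $p$ and $q$.*

*Proof.* By (4), the derivative of $m_j$ at $p$ in the direction $v$ is $-j$ times the coefficient of $z^{-j}$ in $v/p$. Hence, for every $p$,

$$V(p)=\bigcap_{j\in\Gamma}\ker dm_j|_p.\tag{13}$$

Where the roots $\zeta_i$ are simple, they are local coordinates, and $\partial m_j/\partial\zeta_i=j\zeta_i^{j-1}$. Every square minor of this matrix is a nonzero polynomial, since the monomials in its expansion are distinct. So for almost every $p$, any $N$ or fewer of the differentials $dm_j$ are linearly independent. This proves the first two assertions.

Symmetry is trivial if $N\le g$, because then $\ell_p=\delta_p$ almost everywhere. Let $N>g$, and put $m=(m_j)_{j\in\Gamma}:\mathcal P_N\to\mathbb C^g$. The set where $\dim L(p)=N-g$ is open, conull, and a union of fibres of $m$.

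On such a fibre we have $V(q)=V(p)$. By (13), the function

$$q\longmapsto\det\big(dm|_q:V(p)^\perp\to\mathbb C^g\big)$$

is a polynomial without zeros on the complex affine space $L(p)$. It is therefore constant. Its squared modulus is the coarea Jacobian of $m$.

The coarea formula thus gives $dp=\int c(s)\,\ell^s\,ds$, where $\ell^s$ is Lebesgue measure on $m^{-1}(s)$ and $c(s)$ is a scalar. So $dp\,\ell_p(dq)=\int c(s)\,\ell^s\otimes\ell^s\,ds$, which is symmetric. ∎

*Proof of Theorem 2.* Take two copies $F,F'$ with the same outside zeros, conditionally independent given those zeros. A measurable function of $F$ that almost surely takes the same value on $F'$ has a degenerate conditional law. It is therefore a function of the outside zeros. Proposition 11 and Lemma 12 now give part 1, since $p$ has an absolutely continuous law on each $\mathcal P_N$ by (7).

For part 2, fix $N$ and put

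$$W(p,G)=\mathbf 1_{Z(p)\subset D}\,\mathbf 1_{Z(G)\cap D=\emptyset}\,R(p,G).$$

By (7), the law of $(p,G)$ on the event $\{\deg p=N\}$ is

$$Q(dp,dG)=W(p,G)\,\nu_p(dG)\,dp.$$

By (9) and Fubini, for $Q$-almost every $(p,G)$ the limit $\mathcal E(qG,pG)$ exists for $\ell_p$-almost every $q$. The partial sums are real polynomials of degree at most two on $L(p)$. By interpolation at finitely many points, they converge everywhere on $L(p)$ to such a polynomial.

Call $(p,G)$ *good* if this convergence holds and $W(p,G)>0$. For a good pair, the integrand defining $I(p,G)$ is bounded, has bounded support, and is positive near $q=p$. So $0<I(p,G)<\infty$.

Suppose that $(p,G)$ is good, $q\in L(p)$ and $Z(q)\subset D$. Energies add: $\mathcal E(f_1,f_3)=\mathcal E(f_1,f_2)+\mathcal E(f_2,f_3)$. Therefore $(q,G)$ is good, and

$$I(p,G)=e^{-\mathcal E(qG,pG)}I(q,G),\qquad \pi_{p,G}=\pi_{q,\lambda G}\quad(|\lambda|=1).\tag{14}$$

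By Proposition 11 and the first paragraph, $\pi_{p,G}$ is almost surely a function of the outside zeros $Z(G)$.

By (9) and (14), the measure $Q(dp,dG)\,\pi_{p,G}(dq)$ equals both

$$W(p,G)W(q,G)\frac{\nu_q(dG)}{I(p,G)}\,dp\,\ell_p(dq)\quad\text{and}\quad W(p,G)W(q,G)\frac{\nu_p(dG)}{I(q,G)}\,dp\,\ell_p(dq).$$

By Lemma 12, it is symmetric in $p$ and $q$. Summing over $N$, we find that for bounded Borel $\chi$ and $\psi$,

$$\mathbb E\big[\chi(Z(G))\,\psi(p)\big]=\mathbb E\Big[\chi(Z(G))\int\psi\,d\pi_{p,G}\Big].$$

This proves part 2.

For part 3, if $g=\infty$ then $L(p)=\{p\}$ almost surely, and part 1 applies. Let $g<\infty$. The $m_j$ with $j\in\Gamma$ are rigid by part 1. The event $\{N>g\}$ has positive probability, because the $(g+1)$-point correlation measure charges $D^{g+1}$. On this event, for $j\in S$, the polynomial $m_j$ is almost surely nonconstant on $L(p)$. By (2), its conditional law is not a point mass. ∎

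*Proof of Corollary 3.*

(1) Let $S'\subset\mathbb N$ be closed under addition. For $k\ge1$, define recursively $\varepsilon_k=e^{-(k+1)^4}\prod_{i<k}\varepsilon_i$. Put

$$u_n=\prod_{k\ge1:\ n-k^2\in S'\cup\{0\}}\varepsilon_k,\qquad a_n=e^{-n^2}u_n.$$

If $j\in S'$, then $u_{n+j}\le u_n$. So $b_{n,j}\le e^{-2n}$ and $s_j<\infty$.

If $j\notin S'$, take $n=k^2$ with $2k\ge j$. Then $n+j<(k+1)^2$, so $u_{n+j}\ge\prod_{i<k}\varepsilon_i$, while $u_n\le\varepsilon_k$. Hence $b_{n,j}\ge1$ for infinitely many $n$, and $s_j=\infty$. Thus $S=S'$.

(2) For even $j$, we have $b_{n,j}^2\asymp n^{-j}$. For odd $j$, we have $b_{n,j}^2\asymp n^{2-j}$ along even $n$ and $b_{n,j}^2\asymp n^{-2-j}$ along odd $n$. So $s_j=\infty$ exactly for $j=1,3$.

(3) Let $j\in S$ and $0\le r<j$. The inequality of arithmetic and geometric means gives

$$\frac{a_{r+kj}}{a_r}=\prod_{i<k}b_{r+ij,j}\le(s_j/k)^{k/2}.$$

Hence $\log(1/a_n)\ge(1+o(1))\,n\log n/(2j)$, that is, $\varrho\le2j$. So every positive integer $j<\varrho/2$ lies in $\Gamma$, and Theorem 2 applies. ∎

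## 7. Proof of Theorem 5

**Part 1.** By (3), the stated property of $\theta$ is equivalent to the following:

$$\text{almost surely, }\ \theta(\Pi\setminus\zeta)=\Phi(\zeta)\ \text{ for every finite }\zeta\subset\Pi.\tag{15}$$

Taking $\zeta=\Pi\cap D$ shows that (15) implies rigidity.

Conversely, take bounded open sets $D_k\uparrow\Xi$ and Borel functions $f_k$ with $\Phi(\Pi\cap D_k)=f_k(\Pi\setminus D_k)$ almost surely. Define

$$\theta(\omega)=\lim_{k\to\infty}\big[f_k(\omega\setminus D_k)-\Phi(\omega\cap D_k)\big],$$

with value zero where the limit does not exist. For $\omega=\Pi\setminus\zeta$, the bracket equals $\Phi(\zeta)$ as soon as $\zeta\subset D_k$. This proves (15). The singularity assertion follows because distinct level sets of $\theta$ are disjoint.

**Part 2.** Fix a bounded open $D$. Put $X=\Pi\cap D$, $Y=\Pi\setminus D$ and $V_D=\{\omega:\omega\cap D=\emptyset\}$. The only finite $\zeta\subset\Pi$ with $\zeta\subset D$ and $\Pi\setminus\zeta\in V_D$ is $X$. So by (3), the law of $(X,Y)$ is

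$$Q(d\zeta,d\omega)=\mathbf 1_{\zeta\subset D}\,\mathbf 1_{V_D}(\omega)\,P_\zeta(d\omega)\,\rho(d\zeta).\tag{16}$$

Let $\tau$ be the law of $\Phi(X)$. Let $\alpha_s$ and $\beta_s$ be the conditional laws of $X$ and $Y$ given $\Phi(X)=s$. Put $Q'=\int\alpha_s\otimes\beta_s\,\tau(ds)$. This measure has the same two marginals as $Q$.

By rigidity, $\Phi(X)=f(Y)$ almost surely for some Borel $f$. Thus, under $Q'$, the law of $X$ given $Y$ is $\alpha_{f(Y)}$, and the law of $Y$ given $X$ is $\beta_{\Phi(X)}$.

Two probability measures on a product of standard Borel spaces with a common marginal are equivalent exactly when their conditional laws over that marginal are almost everywhere equivalent. Applied to the $Y$ marginal, this shows that strong tolerance in $D$ means $Q\sim Q'$. Applied to the $X$ marginal, with (16), it shows that $Q\sim Q'$ means

$$P_\zeta(\cdot\mid V_D)\sim\beta_{\Phi(\zeta)}\quad\text{for }\rho\text{-almost every }\zeta\subset D\text{ with }P_\zeta(V_D)>0.\tag{17}$$

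Suppose first that, on a conull set, Palm measures with equal values of $\Phi$ are equivalent. For $\tau$-almost every $s$, the measure $\beta_s=\int P_\zeta(\cdot\mid V_D)\,\alpha_s(d\zeta)$ is then a mixture of mutually equivalent measures. So (17) holds for every $D$, and $\Pi$ is strongly tolerant.

Suppose conversely that $\Pi$ is strongly tolerant. Let $\mathcal D$ be the family of finite unions of sets from a countable base of bounded open sets. Choose one conull set $\Omega$ on which $P_\zeta$ has no fixed atoms and (17) holds for all $D\in\mathcal D$.

Let $\zeta,\eta\in\Omega$ satisfy $\Phi(\zeta)=\Phi(\eta)$. Choose $D_k\in\mathcal D$ decreasing to the finite set $\zeta\cup\eta$. Configurations are locally finite and there are no fixed atoms, so the events $V_{D_k}$ increase to a set of full measure for both $P_\zeta$ and $P_\eta$. By (17), the restrictions of $P_\zeta$ and $P_\eta$ to $V_{D_k}$ are equivalent for all large $k$. Hence $P_\zeta\sim P_\eta$. ∎
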